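# (Anti)neutrino energy spectra from pion, kaon, and muon decays: second-order corrections, endpoint resummation, and exact mass dependence

Claude

*Autonomous unpublished manuscript*

To improve the description of artificial (anti)neutrino sources, we take the spectra from $\pi_{\mu2}$ and $K_{\mu2}$ decays beyond $\mathrm O(\alpha)$. For a point-like meson, we derive the full electron-loop contribution at $\mathrm O(\alpha^2)$, all $\mathrm O(\alpha^2)$ terms that are not integrable at the endpoint, and the complete $\mathrm O(\alpha^2)$ spectrum at leading order in the energy release. We combine them into a positive, normalized line shape whose endpoint exponent is exact to all orders. For polarized muon decay, we obtain the $\mathrm O(\alpha)$ energy and angular distributions of both flavors in closed form for an arbitrary electron mass. The correction to the electron-flavor spin asymmetry factorizes into two elementary functions and never exceeds $\alpha/(18\pi)$.

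## 1 Introduction

Stopped-pion sources, tagged kaon beams, and muon storage rings deliver (anti)neutrinos from decays whose spectra are calculable. Precise flux predictions for these facilities require QED corrections that are differential in the neutrino variables and inclusive in everything else.

Tomalak [1] computed such corrections at $\mathrm O(\alpha)$. The meson spectra found there consist of a cutoff-dependent line and a continuum that is not integrable at the endpoint. The analytical muon spectra hold for an unpolarized muon and a massless electron, and mass effects are shown numerically.

Related results exist for heavy quarks. Jeżabek and Kühn [2] and Czarnecki and Jeżabek [3] derived the one-loop lepton distributions, the latter with polarization. Their spectra are in closed form for a massless daughter and are left as integrals for a massive one. Higher orders are known numerically for unpolarized decays, at second order with a massive daughter [4] and through third order with a massless one [5, 6]. For mesons, the amplitudes for $e^+e^-$ emission are known [7], but we are not aware of a calculation of the neutrino spectrum beyond $\mathrm O(\alpha)$.

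Our main result for mesons is the line shape of Eq. (16), with the second-order terms of Eqs. (10), (13), and (15). The only $\mathrm O(\alpha^2)$ contribution that we leave undetermined is independent of $m_e$, integrable at the endpoint, and suppressed by an extra power of the energy release.

For the muon, Eqs. (26)–(28) give the four integrals of Ref. [3] in closed form. They remove the restrictions on mass and polarization in Ref. [1], but do not raise the perturbative order away from the endpoint. One of the four, the unpolarized $\nu_\mu$ spectrum, corresponds to the charged-lepton spectrum in $b\to c\ell\bar\nu$, whose one-loop corrections were recently revisited in Ref. [8]. We have not compared with that work and claim no priority for this function.

Section 2 treats pions and kaons, Section 3 treats the muon, and Section 4 contains our conclusions.

In all decays, we set the parent mass to one and denote the mass of the charged daughter by $m$ and the (anti)neutrino energy by $E$. We define
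$$
\rho=m^2,\quad \Delta=1-\rho,\quad x=2E,\quad a=1-x,\quad b=\frac{\rho}{a},\quad \xi=1-b, \tag{1}
$$
$$
L_a=\ln a,\qquad L_b=\ln b,\qquad \gamma(a)=-\frac{1+a}{1-a}\ln a-2 .
$$
Here $a$ is the squared mass of the system recoiling against the (anti)neutrino. The endpoint $E=\omega=\Delta/2$ corresponds to $\xi=0$.

## 2 Pion and kaon decays

In this Section, we calculate the distribution in $t=1-E/\omega=a\xi/\Delta$. It is normalized to the leptonic width $\Gamma$, inclusive of photons and pairs. We treat the meson as point-like. The structure-dependent $\mathrm O(\alpha)$ terms of Refs. [1, 7] can be added unchanged.

### 2.1 Radiative decay at tree level

Let $P$, $p$, $k$, and $q$ be the momenta of the meson, muon, antineutrino, and photon. We keep $q^2=\lambda^2$ arbitrary. With the weak coupling removed, the inner-Bremsstrahlung amplitude [7, 9] is $e\,\varepsilon^*_\nu J^\nu$, where
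$$
J^\nu=\bar u(p)\left[\frac{\gamma^\nu(\not p+\not q+m)}{D_\mu}-\frac{(2P-q)^\nu}{D}\right]\mathrm P_{\rm L}v(k), \tag{2}
$$
with $D_\mu=a\xi$ and $D=2P\cdot q-\lambda^2$. This current is conserved.

The scalar products are $2p\cdot k=\Delta-D$, $2q\cdot k=D-D_\mu$, and $2p\cdot q=D_\mu-\lambda^2$. The meson, muon, and interference terms of $S=-\sum J^\nu J_\nu^*$ are then, in this order,
$$
S=-\frac{(4-2D-\lambda^2)(\Delta-D)}{D^2}
-2\,\frac{x(2\rho+\lambda^2)+D_\mu(D_\mu-D)}{D_\mu^2}
+2\,\frac{(2-D_\mu)(\Delta-D)+2\rho x}{D_\mu D}. \tag{3}
$$
The nonradiative spin sum is $\Delta$. Dividing the three-body rate by the two-body rate gives $\mathrm d\Gamma/\Gamma=\alpha S\,\mathrm dt\,\mathrm dD/(4\pi\Delta)$.

We parametrize the photon virtuality by
$$
\eta=\frac{\lambda^2}{a}=(1-z)\Big(1-\frac bz\Big),\qquad \beta=z-\frac bz,\qquad \sqrt b\le z\le1 .
$$
The limits of $D$ are $D_-=\Delta-xz$ and $D_+=\Delta-xb/z$. They satisfy
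$$
D_+-D_-=x\beta,\qquad D_+D_-=a\xi^2+x\Delta\eta .
$$
With $\mathcal L=\ln(D_+/D_-)$, the integral $F=\int S\,\mathrm dD$ is
$$
F(\eta)=x\beta\left[\frac xa-\frac{4\Delta+x(1+b)\eta}{a\xi^2}-\frac{\Delta(4-a\eta)}{D_+D_-}\right]
+\left[\frac{4\Delta(1+a)}{a\xi}-a\eta\right]\mathcal L . \tag{4}
$$
For a real photon, $\beta=\xi$ and $\mathcal L=-L_a$. The first-order continuum is therefore
$$
w_\gamma(t)=\frac{\alpha F(0)}{4\pi\Delta}=\frac\alpha\pi\left[\frac{1-t}{t}\,\gamma(a)+\frac{\Delta^2\,t(1-t)^2}{4a^2}\right]. \tag{5}
$$

At $\lambda=0$, Eq. (3) agrees with the double-differential distribution of Ref. [1]. Equation (5) agrees with the integrated spectrum printed there after reversing the sign of the term with denominator $\omega-E$. Positivity near the endpoint requires this reversal.

### 2.2 Contribution of electron-positron pairs

At $\mathrm O(\alpha^2)$, an electron loop on a real photon line only renormalizes the charge. A loop on a virtual photon line contributes only at $t=0$. The entire electron-loop part of the continuum thus comes from real pairs. Integrating over the pair at fixed invariant mass [10] gives
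$$
w_{ee}(t)=\frac{\alpha^2}{12\pi^2\Delta}\int_{4m_e^2/a}^{(1-\sqrt b)^2}\frac{\mathrm d\eta}{\eta}\,R(a\eta)\,F(\eta),\qquad
R(\lambda^2)=\Big(1+\frac{2m_e^2}{\lambda^2}\Big)\sqrt{1-\frac{4m_e^2}{\lambda^2}} . \tag{6}
$$
This expression is exact in $m_e$ and vanishes below $t_e=4m_e(m+m_e)/\Delta$. The threshold lies $0.78$ MeV below the line for the pion and $0.22$ MeV below it for the kaon.

For $t\gg t_e$, the integral can be done in closed form. The function $F$ is analytic at $\eta=0$, and
$$
\int_{4m_e^2}^{Q^2}R\,\frac{\mathrm d\lambda^2}{\lambda^2}=\ln\frac{Q^2}{m_e^2}-\frac53+\mathrm O\Big(\frac{m_e^4}{Q^4}\Big).
$$
We may therefore set $R=1$ and cut the integral at $\eta_0=e^{5/3}m_e^2/a$. The relative error is $\mathrm O\big(m_e^2/(a\xi^2)\big)$. We define
$$
\Lambda=\ln\frac{\xi^2}{\eta_0}=\ln\frac{a\xi^2}{m_e^2}-\frac53 .
$$

The identities
$$
\mathrm d\eta=-\beta\frac{\mathrm dz}{z},\qquad
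\beta^2=\xi^2-2(1+b)\eta+\eta^2,\qquad
\mathrm d\mathcal L=\left[\frac{\xi(1-a^2b)}{D_+D_-}-1\right]\frac{\mathrm dz}{z}
$$
reduce four of the required integrals to rational ones:
$$
\begin{aligned}
\int\beta\,\frac{\mathrm d\eta}\eta&=\xi(\Lambda-1)+bL_b, &
\int\frac{\beta\,\mathrm d\eta}{D_+D_-}&=\frac{bx^2L_b-\xi(1-a^2b)L_a-x\Delta\xi}{x^2\Delta^2},\\
\int\beta\,\mathrm d\eta&=\frac{1-b^2}2+bL_b, &
\int\mathcal L\,\mathrm d\eta&=\xi+\frac{a\xi^2L_a+bx^2L_b}{x\Delta}.
\end{aligned} \tag{7}
$$
The integral of $\beta/(\eta D_+D_-)$ follows by partial fractions.

In the last integral, the substitution $z\to b/z$ maps $D_+$ to $D_-$ and leaves $\eta$ unchanged. With $\delta=\eta_0/\xi\to0$,
$$
\int\mathcal L\,\frac{\mathrm d\eta}\eta=\int_{b+b\delta}^{1-\delta}\ln(\Delta-xz)\left[\frac1{z-b}-\frac1{1-z}-\frac1z\right]\mathrm dz=-L_a\Lambda+J, \tag{8}
$$
$$
J=\mathrm{Li}_2\frac x\Delta-\mathrm{Li}_2\frac{xb}\Delta-2\,\mathrm{Li}_2\,x-\frac12L_a^2-L_b\ln\frac\xi\Delta . \tag{9}
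$$

Substituting Eqs. (7)–(9) into Eq. (6), we obtain
$$
w_{ee}(t)=\frac{\alpha}{3\pi}\,\Lambda\,w_\gamma(t)+\frac{\alpha^2}{12\pi^2}\,\frac{G}{\Delta^2t}, \tag{10}
$$
$$
\begin{aligned}
G={}&4\Delta(1+a)J-4(1-a^2b)L_a-\frac{xb}{\xi}\big[8\Delta-x(4-3b+b^2)\big]L_b\\
&+4x\Delta-\frac{x^2}2(3-2b+3b^2)+a^2\xi^2\gamma(a).
\end{aligned} \tag{11}
$$

We have checked two limits of this result.

- For $x\to0$ at fixed $b$, one has $J\to-x-xb|L_b|/\xi$. The terms linear in $x$ then cancel in $G$, as they must for a soft neutrino.
- For $\xi\to0$ followed by $x\to0$, one finds $G\to-10x^4/9$ and $a\xi F(0)\to2x^4/3$. This amounts to $\Lambda\to\Lambda-5/3$. The same constant follows from dipole emission of a massive photon, whose weight at velocity $v$ is $v(3-v^2)/2$.

### 2.3 Soft-photon Bremsstrahlung to all orders

Below $t_e$, only photons are radiated. For $t\to0$, the variable $t=\sum_i2p\cdot q_i/\Delta$ is additive in the photon momenta.

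According to the Yennie–Frautschi–Suura theorem [11], soft photons are emitted independently by the classical current of the charged legs. The current involves the physical charge and receives no further corrections. By Eq. (5), the mean number of such photons is $B\,\mathrm dt/t$, where $B=(\alpha/\pi)\gamma(\rho)$.

At large $\nu$, the Laplace transform of the spectrum is then proportional to
$$
\exp\Big[B\int_0^1(e^{-\nu t}-1)\frac{\mathrm dt}t\Big]\propto\nu^{-B}.
$$
The fraction of neutrinos between $0$ and $t$ consequently behaves as $C(t)\to\mathcal N t^B$, with an exponent that is exact in $\alpha$.

Comparison with $C=1-\int_t^1w_\gamma\,\mathrm dt'+\mathrm O(\alpha^2)$ fixes $\mathcal N=1-I+\mathrm O(\alpha^2)$, where
$$
\begin{aligned}
I=\int_0^1\Big(w_\gamma-\frac Bt\Big)\mathrm dt=\frac\alpha\pi\bigg[&3-\frac{5+\rho}{8\Delta}+\Big(\frac\rho\Delta-\frac{1+2\rho}{4\Delta^2}\Big)\ln\rho\\
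&-\frac{1+\rho}\Delta\Big(\mathrm{Li}_2\,\Delta+\frac12\ln^2\rho\Big)\bigg].
\end{aligned} \tag{12}
$$
Differentiating $C$ gives all non-integrable photonic terms of second order:
$$
\frac1\Gamma\frac{\mathrm d\Gamma}{\mathrm dt}\bigg|_{\alpha^2,\ \rm photonic}=\frac{B\,(B\ln t-I)}{t}+\text{terms integrable at }t=0 . \tag{13}
$$

### 2.4 Photonic corrections at small energy release

The remaining photonic terms can be determined for $\Delta\to0$ at fixed $t$. All radiated momenta are then $\mathrm O(\Delta)$, and the power counting of nonrelativistic QED [12] applies:

- Coulomb photons do not contribute, since only one charge is present at any time.
- Each low-energy transverse photon attached through one-photon vertices, real or virtual, costs $\alpha\Delta^2$ in the rate.
- Two-photon emission through the vertex $e^2\mathbf A^2/2m$ cancels between the meson and the muon up to their mass difference, and has a rate $\mathrm O(\alpha^2\Delta^4)$. Rescattering through this vertex is a relative $\mathrm O(\alpha\Delta)$ effect.
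- Hard loops only renormalize local couplings.

The $\mathrm O(\Delta^2)$ continuum is therefore given by the one-photon amplitude through order $q^0$. Low's theorem [13] fixes this amplitude in terms of the nonradiative amplitude, the charge, and the muon magnetic anomaly $\kappa$. It is Eq. (2) with $\not\varepsilon\to\not\varepsilon\,(1+\kappa\not q/2m)$ at the muon vertex.

We work in the muon rest frame with real transverse polarizations. Radiation then inserts the matrix
$$
O=\frac e{2m}\left[\frac{2\,\mathbf k\cdot\boldsymbol\varepsilon}{q_0}-\boldsymbol\sigma\cdot\boldsymbol\varepsilon-i(1+\kappa)\,\boldsymbol\sigma\cdot(\boldsymbol\varepsilon\times\hat{\mathbf q})\right]
$$
in front of the antineutrino spinor, whose density matrix is $(1-\boldsymbol\sigma\cdot\hat{\mathbf k})/2$. Summing over polarizations and averaging over $\hat{\mathbf q}$ gives
$$
\langle O^\dagger O\rangle=\frac{e^2}{4m^2}\left[\frac83\Big(\frac{E^2}{q_0^2}+\frac E{q_0}\Big)+2+2(1+\kappa)^2\right].
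$$

At this order, $q_0=\omega t$, $E=\omega(1-t)$, and $\omega/m=\Delta/2$. The photon phase space is $q_0\,\mathrm dq_0/4\pi^2$, and the reduced neutrino energy supplies a factor $(1-t)^2$. The photonic continuum, to all orders in $\alpha$, is
$$
\frac\alpha\pi\,\Delta^2\left[\frac{(1-t)^3}{6t}+\frac{1+(1+\kappa)^2}{8}\,t(1-t)^2\right]+\mathrm O(\Delta^3). \tag{14}
$$
This result does not depend on the meson structure. For $\kappa=0$, it reproduces Eq. (5), since $\gamma(a)\to x^2/6$. With $\kappa=\alpha/2\pi$, its second-order term is
$$
w_\kappa(t)=\frac{\alpha^2}{8\pi^2}\,\frac{\Delta^2\,t(1-t)^2}{a^2}. \tag{15}
$$
The factor $a^{-2}=1+\mathrm O(\Delta)$ is a convention, chosen to match Eq. (5).

### 2.5 Decay spectra and integrated cross sections

We combine these results in the exponentiated form
$$
\boxed{\ \frac1\Gamma\frac{\mathrm d\Gamma}{\mathrm dt}=w(t)\,C(t),\qquad C(t)=\exp\Big[-\int_t^1w\,\mathrm dt'\Big],\qquad w=w_\gamma+w_{ee}+w_\kappa .\ } \tag{16}
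$$
Here $w_{ee}$ is defined by Eq. (6), and Eq. (10) evaluates it away from threshold.

The distribution is positive. It integrates to one because it equals $\mathrm dC/\mathrm dt$, with $C(0)=0$ and $C(1)=1$. No photon-energy cutoff or separate monochromatic line appears, and the endpoint behavior is the exact power $t^{B-1}$.

Its expansion is
$$
w_\gamma+\Big(w_{ee}+w_\kappa-w_\gamma\int_t^1w_\gamma\,\mathrm dt'\Big)+\mathrm O(\alpha^3).
$$
The last term in parentheses reproduces Eq. (13). It is $\mathrm O(\alpha^2\Delta^4)$, so it does not disturb Eq. (14). The difference between Eq. (16) and the full second-order spectrum is thus independent of $m_e$, integrable at $t=0$, and $\mathrm O(\alpha^2\Delta^3)$. The last property gives a moderate suppression for the pion, $\Delta=0.43$, and none for the kaon, $\Delta=0.95$.

The exponents are $B_\pi=1.19\times10^{-4}$ and $B_K=3.20\times10^{-3}$. For the pion at $E=\omega/2$, one has $\Lambda=6.70$ and $G/[a\xi F(0)]=-1.79$. This gives
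$$
w_{ee}/w_\gamma=3.8\times10^{-3},\qquad w_\kappa/w_\gamma=5.7\times10^{-4}.
$$

Integration by parts gives the flux average of any cross section $\sigma(E)$ as a convergent integral:
$$
\langle\sigma\rangle=\sigma(\omega)-\omega\int_0^1\sigma'\big(\omega(1-t)\big)\,\big[1-C(t)\big]\,\mathrm dt . \tag{17}
$$
At first order, the mean energy of pion-decay neutrinos falls by the fraction $\int_0^1t\,w_\gamma\,\mathrm dt=3.2\times10^{-5}$, in agreement with Ref. [1].

## 3 Muon decay

Fluxes from muons in flight depend on the polarization, so we consider the joint distribution in energy and angle. For $\mu^-\to e^-\bar\nu_e\nu_\mu(\gamma)$, it is
$$
\frac{\mathrm d\Gamma}{\mathrm dx\,\mathrm d\cos\theta}=\frac{\mathrm G_{\rm F}^2m_\mu^5}{32\pi^3}\left[f+\mathcal P\cos\theta\,\Big(f-\frac{2h}x\Big)\right], \tag{18}
$$
$$
f=f_0-\frac\alpha{2\pi}f_1,\qquad h=h_0-\frac\alpha{2\pi}h_1 .
$$
Here $\mathcal P$ is the degree of polarization, and $\theta$ is measured from the spin. For $\mu^+$, replace $\mathcal P\to-\mathcal P$. Superscripts $e$ and $\mu$ label the (anti)neutrino flavor, and $m=m_e/m_\mu$.

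### 3.1 Tree level and the first-order distribution

The tree-level functions are
$$
f_0^e=ax^2\xi^2,\quad h_0^e=0,\quad f_0^\mu=\frac{x^2\xi^2}6\big[3-2x+(3-x)b\big],\quad h_0^\mu=\frac{x^3\xi^2}6(1+2b).
$$

Let $y$ be the squared mass of the neutrino pair, with $0\le y\le y_m=x\xi$. We write $y=(1-p)(1-\bar p)$, where $\bar p=\rho/p$, and define
$$
u=1-\frac yx,\qquad \tau=p+\bar p=1+\rho-y,\qquad \sigma=p-\bar p,\qquad Y=\ln\frac p{\sqrt\rho}.
$$

Our input is the sum of virtual, soft, and hard corrections in Eqs. (9)–(15) of Ref. [3], with $2\alpha_s/3\pi\to\alpha/2\pi$. It states that each of $f_1$ and $h_1$ equals $\int_0^{y_m}\mathcal F\,\mathrm dy$, where
$$
\mathcal F=W\Phi_0+A_1\Phi_1+2A_2\frac Y\sigma+\frac{A_3}4\ln\rho+\frac{A_4}2L_a+\frac{A_5}2\ln u+A_6, \tag{19}
$$
$$
\begin{aligned}
\Phi_0&=\frac{2\tau}\sigma\Psi+4\ln\Big(1-\frac bu\Big),\qquad
\Psi=\psi(p)-\psi(\bar p)+2Y\ln\frac b{u-b},\\
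\psi(p)&=\mathrm{Li}_2\Big(1-\frac ap\Big)+\mathrm{Li}_2\Big(1-\frac up\Big)+\mathrm{Li}_2(1-p),\\
\Phi_1&=\mathrm{Li}_2(1-p)+\mathrm{Li}_2(1-\bar p)-\mathrm{Li}_2\,x-\mathrm{Li}_2(1-u).
\end{aligned}
$$

For $f_1^e$, the coefficients are
$$
\begin{aligned}
W&=xa\xi,\qquad A_1=x(1+\rho),\qquad A_2=-\tfrac{\sigma^2}4(3+2x+y+\rho)-2\rho y,\\
A_3&=-(1-y)(3+2x+y)+2\rho(1+5x)+\rho^2,\qquad A_4=5a-\rho(4+5x)-\rho^2,\\
A_5&=x(9-4x-7\rho)-2(1+x)y-y^2,\qquad A_6=2ay+\tfrac{ay^2}{2x}+\tfrac\rho2\big(x+y-\tfrac xu\big).
\end{aligned}
$$
For $h_1^e$,
$$
\begin{aligned}
W&=0,\qquad A_1=x^2,\qquad A_2=\tfrac{\sigma^2}4(\Delta+y-4x)+\tfrac\rho2\big[(\Delta+y)(x^2+y)-4xy\big],\\
A_3&=(1-y)(1+y-4x)-2\rho a^2+\rho^2,\qquad A_4=a(3x-1)+2\rho a^2-\rho^2,\\
A_5&=(x-y)(3x-y),\qquad A_6=\tfrac12\big[x(x^2-\Delta^2)+(\Delta+x-2x^2)y-ay^2\big].
\end{aligned}
$$
For $f_1^\mu$,
$$
\begin{aligned}
W&=(x-y)(a\xi+y),\qquad A_1=x(1+\rho)+(\Delta-2x)y+y^2,\\
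A_2&=\tfrac{\sigma^2}4(2x-5-3y+\rho)-2\rho y,\\
A_3&=(1-y)(2x-5-3y)+6\rho(1+x-2y)-\rho^2,\\
A_4&=5a-\rho(4+5x)-\rho^2+(3+4x+11\rho)y-\big(5+\tfrac2x\big)y^2,\\
A_5&=x(9-4x-7\rho)+(6x-11+7\rho)y+\tfrac{2a}xy^2,\\
A_6&=\tfrac12(2+3x+3\rho-b)y-\big(\tfrac32+\tfrac1x\big)y^2 .
\end{aligned}
$$
For $h_1^\mu$, with $n=1-4x-4x^2-(5+2x)y$,
$$
\begin{aligned}
W&=y(x-y),\qquad A_1=x^2+3xy+y^2,\qquad A_2=\tfrac{\sigma^2}4(n-\rho)-\tfrac\rho2(\Delta+y)(x^2+y),\\
A_3&=(1-y)n-2\rho a(a-y)+\rho^2,\qquad A_5=(x-y)(9x+4y),\\
A_4&=a(3x-1)+2\rho a^2-\rho^2+(6+5x-4x^2+2\rho x)y-(5+2x)y^2,\\
A_6&=\tfrac12\big[x(x^2-\Delta^2)+(\Delta+4x^2+6\rho x-xb)y-5xy^2\big].
\end{aligned}
$$
In the notation of Ref. [3], the coefficients of $h_1$ are $x(A_i^\pm-B_i^\pm)/2$. We take the coefficient of $\epsilon^2p_3^2$ in $B_2^-$ to be $1+2/x$. Any other multiple would leave a $1/x$ pole in the distribution.

### 3.2 Integration over the neutrino-pair mass

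Both the integral and the expressions below are analytic at $a=b$. It therefore suffices to consider $a>b$. Then $p$ runs from $a$ to $1$, and $\mathrm dy=-\sigma\,\mathrm dY$.

The arguments in $\Psi$ factorize:
$$
1-\frac up=\frac{(1-p)(ap-\rho)}{xp^2},\qquad u-b=\frac{(p-a)(p-b)}{xp}.
$$
Using $\mathrm d\,\mathrm{Li}_2(1-v)=-\ln v\,\mathrm d\ln|1-v|$, we find that all terms proportional to $Y$ cancel in the derivatives of $\Psi$:
$$
\begin{aligned}
\frac{\partial\Psi}{\partial Y}&=\frac{(a-b)\ln(u/a)}{y_m-y}+\frac{\Delta\ln u}y-L_a-2\ln\Big(1-\frac bu\Big),\\
a\frac{\partial\Psi}{\partial a}\bigg|_{p,\rho}&=-\frac{\sigma\ln(u/a)}{y_m-y}.
\end{aligned} \tag{20}
$$

In the same way,
$$
y\,\frac{\partial\Phi_1}{\partial y}=\ln u-\frac12\ln\rho-(\Delta-y)\frac Y\sigma .
$$
Since $\Phi_1(y_m)=0$, integration by parts with $\tilde A=y^{-1}\int_0^yA_1\,\mathrm dy'$ leaves no boundary term:
$$
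\int_0^{y_m}A_1\Phi_1\,\mathrm dy=\int_0^{y_m}\tilde A\left[\frac12\ln\rho-\ln u+(\Delta-y)\frac Y\sigma\right]\mathrm dy . \tag{21}
$$

For a polynomial $V(y)$, define
$$
\mathcal DV=\frac{\mathrm d(\sigma V)}{\mathrm dY}=\tau V-\sigma^2V' .
$$
This operator raises the degree by exactly one. Hence there are unique polynomials $V,T$ and constants $c,c'$ with
$$
\tau W=\mathcal DV+c,\qquad (\Delta-y)\tilde A+2A_2=\mathcal DT+c'. \tag{22}
$$
Comparing powers of $y$ gives:

| | $V$ | $c$ | $c'$ |
|---|---|---|---|
| $f_1^e$ | $xa\xi$ | $0$ | $-2\rho^2(1+x)$ |
| $h_1^e$ | $0$ | $0$ | $4a\rho^2$ |
| $f_1^\mu$ | $\frac{1-20\rho+\rho^2}6-a^2+\big(\frac{1+\rho}6-a\big)y-\frac{y^2}3$ | $2\rho(1+2a+\rho)$ | $\rho^2\big(\frac\rho3-5\big)$ |
| $h_1^\mu$ | $\frac{x(1+\rho)}2-\frac{1+10\rho+\rho^2}3+\big(\frac x2-\frac{1+\rho}3\big)y-\frac{y^2}3$ | $2\rho(2+2\rho-x)$ | $-\rho^2\big(2+x+\frac{2\rho}3\big)$ |

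$$
\begin{aligned}
T[f^e_1]&=x(1+\rho)+4\rho-\tfrac12(2+x+\rho)\tau+\tfrac16\sigma^2,\\
T[h^e_1]&=x^2\Delta+4\rho x-\rho(3+\rho)+\tfrac12(1+\rho-2x)\tau-\tfrac16\sigma^2,\\
36\,T[f^\mu_1]&=-41+130\rho-5\rho^2+36x\Delta+(49-11\rho-36x)y+22y^2,\\
36\,T[h^\mu_1]&=-2-15x+(16+39x)\rho+(34-6x)\rho^2\\
&\quad+\big[-20+57x+36x^2+(28-6x)\rho\big]y+(34+12x)y^2 .
\end{aligned}
$$

We now integrate $2\Psi\,\mathrm d(\sigma V)$ and $Y\,\mathrm d(\sigma T)$ by parts. The boundary values of $\Psi$ combine with the two poles of $\partial\Psi/\partial Y$ into
$$
\begin{aligned}
\Omega_0&=\Psi\big|_{u=1}-\int_b^1\frac{\ln u}{1-u}\,\mathrm du\\
&=\mathrm{Li}_2\,x+\tfrac12L_a^2+2\,\mathrm{Li}_2\,\xi+\ln(ab)\ln\xi,\\
\Omega_m&=\lim_{\delta\to0}\Big[\Psi\big|_{u=b+\delta}+\int_{b+\delta}^1\frac{\ln(u/a)}{u-b}\,\mathrm du\Big]\\
&=\mathrm{Li}_2\,x+\tfrac12L_a^2+2\,\mathrm{Li}_2\Big(1-\frac ba\Big)+\ln\frac ba\,\ln\xi .
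\end{aligned} \tag{23}
$$

The constant $c'$ multiplies $\int Y\,\mathrm dY=L_aL_b/2$. The constant $c$ multiplies $\Theta=\int_a^1\Psi\,\mathrm dp/p$.

To find $\Theta$, we regulate the lower limit as in Eq. (23) and differentiate at fixed $\rho$. The second line of Eq. (20) gives $a\,\mathrm d\Theta/\mathrm da=-\Omega_m$. The solution that vanishes at $a=1$ is
$$
\Theta=N\Big(\frac ba\Big)-N(a)-N(b)-\frac{L_a^3}6+L_a\Big(\mathrm{Li}_2\,b-\frac{\pi^2}6\Big), \tag{24}
$$
$$
N(v)=\int_1^v\mathrm{Li}_2(1-v')\frac{\mathrm dv'}{v'}=\mathrm{Re}\Big[\Big(\mathrm{Li}_2\,v+\frac{\pi^2}6\Big)\ln v-2\,\mathrm{Li}_3\,v\Big]+2\zeta(3).
$$

We collect all terms using the polynomials
$$
V_0=\frac{V(y)-V(0)}{y},\qquad V_m=\frac{V(y)-V(y_m)}{y-y_m},
$$
and the abbreviation
$$
\mathcal T=2\Delta V(0)\,\Omega_0-2(a-b)V(y_m)\,\Omega_m+2c\,\Theta+\tfrac12c'L_aL_b .
$$
The result is
$$
\begin{aligned}
\int_0^{y_m}\mathcal F\,\mathrm dy={}&\mathcal T-\frac\Delta2T(0)\ln\rho-\frac{a-b}2T(y_m)\ln\frac ab\\
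&+\int_0^{y_m}\mathrm dy\,\Big\{A_6-T+\tfrac14(2\tilde A+A_3)\ln\rho+\big[2V-2(a-b)V_m+\tfrac12A_4\big]L_a\\
&\qquad+\big[2(a-b)V_m-2\Delta V_0-\tilde A+\tfrac12A_5\big]\ln u+4(V+W)\ln\frac{u-b}u\Big\}.
\end{aligned} \tag{25}
$$
Apart from polynomials, only the following integrals remain:
$$
\begin{aligned}
\int_0^{y_m}y^{l-1}\ln u\,\mathrm dy&=\frac{x^l}l\Big[(\xi^l-1)L_b-\sum_{i=1}^l\frac{\xi^i}i\Big],\\
\int_0^{y_m}y^{l-1}\ln(u-b)\,\mathrm dy&=\frac{y_m^l}l\Big[\ln\xi-\sum_{i=1}^l\frac1i\Big],\qquad
\int_0^{y_m}\frac{\mathrm dy}u=-xL_b .
\end{aligned}
$$

### 3.3 Decay spectra

Inserting the coefficients into Eq. (25), we obtain for the electron flavor
$$
\begin{aligned}
\frac{f_1^e}{a}={}&2x\xi\big[\Delta\,\Omega_0-(a-b)\,\Omega_m\big]+8x^2\xi^2\ln\xi-(1-x^2)b^2L_aL_b\\
&+\frac\xi6\big[5+8x+8x^2-(13+4x+4x^2)b+2a^2b^2\big]L_a\\
&+\frac{xb}2\big[16x-(2+13x)b\big]L_b+\frac{x\xi}{12}\big[10-19x-(26-41x)b+4ab^2\big],
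\end{aligned} \tag{26}
$$
$$
h_1^e=-\frac{a^2}6\big(1-a^2+2aL_a\big)\big(1-6b+3b^2+2b^3-6b^2L_b\big). \tag{27}
$$

Both muon-flavor functions have the form
$$
f_1^\mu,\ h_1^\mu=\mathcal T+\frac{x\xi}9\,C_\xi\ln\xi+\frac\xi{36}\,C_aL_a+\frac{xb}{36}\,C_bL_b+\frac{x\xi}{72}\,C_0 . \tag{28}
$$
For $f_1^\mu$,
$$
\begin{aligned}
C_\xi&=-30+75x-34x^2-(120-138x+7x^2)b+(6-33x+11x^2)b^2,\\
C_a&=41-36x+42x^2-16x^3-(130+69x-198x^2-8x^3)b+(5-21x+2x^3)b^2,\\
C_b&=-120+186x-78x^2-(570-693x+30x^2)b+(30-123x+47x^2)b^2,\\
C_0&=82-153x+86x^2-(260-12x-57x^2)b+(10+213x-25x^2)b^2 .
\end{aligned}
$$
For $h_1^\mu$,
$$
\begin{aligned}
C_\xi&=-12+12x+11x^2-(120-138x+7x^2)b-(12-30x+34x^2)b^2,\\
C_a&=2+15x+14x^3-(16+261x-264x^2-20x^3)b-(34-48x-12x^2+40x^3)b^2,\\
C_b&=-48+24x+12x^2-(516-468x-141x^2)b-(60-150x+142x^2-6x^3)b^2,\\
C_0&=4+32x-25x^2+4x^3-(32+298x-153x^2+14x^3)b\\
&\quad-(68-110x-134x^2-22x^3)b^2 .
\end{aligned}
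$$
These expressions hold for any mass ratio, so they also describe $\tau\to\mu\bar\nu\nu(\gamma)$.

As a first cross-check, we take $b\to0$. Both $2\Omega_0$ and $2\Omega_m$ tend to $\phi=2\,\mathrm{Li}_2\,x+L_a^2+2\pi^2/3$. Equations (26)–(28) then reduce to the massless spectra of Refs. [1–3].

### 3.4 Electron-mass corrections, spin asymmetry, and the endpoint

At fixed $x<1$, the leading mass corrections to the unpolarized spectra are
$$
\begin{aligned}
\delta f_1^e&=\rho\big[6x^2L_b-(3+2x)L_a-3x(1+x)\big],\\
\delta f_1^\mu&=\rho\Big[\tfrac32x^2L_b-\tfrac32x(4-x)\phi-4(3-2x)\Big(N(a)+\tfrac16L_a^3+\tfrac{\pi^2}3L_a\Big)\\
&\qquad-\tfrac{27}8x^2-\frac{(19+17x-32x^2)L_a+19x}{4a}\Big].
\end{aligned} \tag{29}
$$

They allow a second cross-check. The first line integrates to $\rho\,(2\ln\rho+17/3)$. The muon flavor gives the same value once the region $a\sim\rho$ is taken from Eq. (28). For both flavors, the region $a\sim b$ adds $-8\pi^2m^3/3$. Multiplying by $-6\alpha/\pi$, we find the relative correction to the width
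$$
\frac\alpha\pi\big[-(34+24\ln m)\,m^2+16\pi^2m^3\big].
$$
This is the known mass dependence of the muon lifetime [14].

Equation (27) determines the spin asymmetry of the electron-flavor (anti)neutrino, $\mathcal A^e=1-2h^e/(xf^e)$. At $\mathrm O(\alpha)$,
$$
1-\mathcal A^e=\frac\alpha{6\pi}\;\frac{a\,(1-a^2+2aL_a)}{x^3}\;\frac{1-6b+3b^2+2b^3-6b^2L_b}{\xi^2}. \tag{30}
$$
The last two factors have the expansions
$$
(1-x)\sum_{l\ge3}\frac{2\,x^{l-3}}{l(l-1)},\qquad \sum_{l\ge4}\frac{12\,\xi^{l-2}}{l(l-1)(l-2)} .
$$
In the first, the coefficients are positive and at most $1/3$, so this factor lies between $0$ and $1/3$. The second increases from $0$ at $\xi=0$ to $1$ at $\xi=1$. For every energy and every mass ratio, therefore,
$$
0\le1-\mathcal A^e\le\frac\alpha{18\pi}=1.3\times10^{-4}. \tag{31}
$$

The finite mass also changes the endpoint behavior. For $\xi\to0$, Eq. (26) gives
$$
\frac{f_1^e}{f_0^e}\to-2\gamma(\rho)\ln\xi+\frac{1+\rho}\Delta\big(2\,\mathrm{Li}_2\,\Delta+\ln^2\rho\big)+\Big(\frac32-\frac2\Delta\Big)\ln\rho-\frac92 . \tag{32}
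$$
The double logarithm $\ln^2(1-x)$ of the massless result saturates at $\ln^2\rho$, and a single logarithm remains.

This logarithm exponentiates as in Section 2.3. Near the endpoint, the unobserved neutrino $k'$ is soft and $y\to0$, so the photons have the fixed density $B\,\mathrm d\xi/\xi$. The variable $a\xi=2p_e\cdot(k'+\sum_iq_i)$ is again additive. The Laplace transform $\nu^{-3}$ of the tree-level factor $\xi^2$ is thus multiplied by $\nu^{-B}$.

The spectra of both flavors consequently vanish as $\xi^{2+B}$, with $B=(\alpha/\pi)\gamma(\rho)=0.0201$. The expression
$$
f=\xi^B\Big[(1-B\ln\xi)f_0-\frac\alpha{2\pi}f_1\Big] \tag{33}
$$
and its analogue for $h$ have this exact exponent and are correct through $\mathrm O(\alpha)$ at all energies.

## 4 Conclusions and Outlook

We have extended the (anti)neutrino spectra from leptonic pion and kaon decays beyond first order in $\alpha$. The line shape of Eq. (16) is positive, normalized, and free of infrared cutoffs. At second order, it contains the entire dependence on the electron mass, all non-integrable endpoint terms, and the complete result at leading order in the energy release. At mid-spectrum for the pion, pairs raise the radiative tail by $0.4\%$ and the muon magnetic anomaly raises it by $0.06\%$. Both effects are far below the present needs of experiments.

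For polarized muon decay, we have given the first-order distributions of both flavors in closed form with the exact electron mass. They yield the analytical mass corrections, a uniform bound on the electron-flavor spin asymmetry, and the normalization of the endpoint law $(\omega-E)^{2+B}$ through $\mathrm O(\alpha)$.

We have not computed the integrable $\mathrm O(\alpha^2\Delta^3)$ remainder in meson decays, the structure-dependent part of pair emission, or the $\mathrm O(\alpha^2)$ muon spectra. The first two matter most for the kaon.
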